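\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[unicode]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\Srep}{\Sigma^{\mathrm{rep}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
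\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\title[Thurston maps with infinitely many marked points]{Thurston maps of finite and infinite degree with infinitely many marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Thurston maps $f$ of finite or infinite degree whose marked set $A$ is an arbitrary closed forward invariant set, for instance a Cantor set, a continuum, or the whole sphere. Suppose that $f$ is realized by a holomorphic map relative to its postsingular set. For finite $A$, Prochorov proved that degenerate Levy cycles are the only obstructions to realizing $(f,A)$. This fails already for countable $A$, and we replace Levy cycles by degenerate Levy sequences. We prove that these are the only obstructions whenever $A$ accumulates neither at an essential singularity nor at a periodic critical point, and that neither exception can be removed. For every closed $A$, we prove that $(f,A)$ is realized if and only if it has no degenerate Levy sequence and is realized near the punctures of its orbifold. The proofs rest on a semiconjugacy constructed in infinite degree and on a relative version of Moore's theorem on decompositions of the sphere.
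\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Thurston theory and marked sets}

A \emph{Thurston map} is a topological model of a postsingularly finite holomorphic map. We use the term in the generality of Prochorov \cite{Pro}. Thus $f\colon S^2\dto S^2$ is defined off an at most countable closed set $E_f$ of essential singularities, and its degree is infinite exactly when $E_f\neq\emptyset$. We call $A\subset S^2$ a \emph{marked set} if $A$ is closed, contains the singular values of $f$, and satisfies $f(A-E_f)\subset A$. The smallest marked set is the finite postsingular set $P_f$. The pair $(f,A)$ is \emph{realized} if there are orientation-preserving homeomorphisms $\varphi,\psi\colon S^2\to\hC$, isotopic rel.\ $A$, such that $\varphi\circ f\circ\psi^{-1}$ is holomorphic. Otherwise it is \emph{obstructed}.

For finite $A$, realizability is decided in finite degree by Thurston's theorem \cite{DH,BCT}, apart from $(2,2,2,2)$-maps, and for exponential maps by \cite{HSS}. A recent preprint of van Strien \cite{vS} gives a Levy cycle criterion for all entire Thurston maps with finite marked sets. See also Drach and Dudko \cite{DD}, who report that an extension to meromorphic maps has been announced. The effect of enlarging a finite marked set is described by the following theorem. Its finite degree case goes back to Selinger and Yampolsky \cite{SY} and to Bartholdi and Dudko \cite{BD3}.

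\begin{theorem}[{\cite[Main Theorem A]{Pro}}]\label{thm: prochorov}
Let $B\subset A$ be finite marked sets of a Thurston map $f$, and let $(f,B)$ be realized. Then $(f,A)$ is obstructed exactly when it has a degenerate Levy multicurve whose curves are non-essential in $S^2-B$.
\end{theorem}

In this paper we remove the assumption that $A$ is finite. A realization of $(f,A)$ then conjugates $f|A$ to a holomorphic map on a closed invariant set and respects the way this set lies in the sphere. For $A=S^2$ it is a topological conjugacy. So the question interpolates between Theorem \ref{thm: prochorov} and results that promote combinatorial equivalence to conjugacy, such as \cite[Chapter 11]{BM} for expanding maps of finite degree. Infinite marked sets have appeared in Thurston theory as singular orbits that converge to attracting cycles \cite{CT} or escape to infinity \cite{Bog}. Here the singular orbits are finite, but $A$ may have any topology and may carry recurrent dynamics.

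\subsection{Levy sequences and punctures}\label{subsec: intro levy}

From now on, $B\subset A$ are marked sets of $f$ and $B$ is finite. Theorem \ref{thm: prochorov} is false for infinite $A$. In Example \ref{ex: twist}, the set $A$ has a single accumulation point and is a union of finite marked sets. The map is realized relative to each of them and has no Levy cycle, and yet $(f,A)$ is obstructed. The obstructing curves in that example are not periodic up to homotopy, and the following definition allows for this.

A \emph{disk} is a closed Jordan region. Let $\Homeo_0(S^2,A)$ be the group of homeomorphisms isotopic to the identity rel.\ $A$, and put
$$
\diam_A X:=\inf\{\diam\theta(X):\theta\in\Homeo_0(S^2,A)\}.
$$

\begin{definition}\label{def: levy}
Let $D$ be a disk with $\partial D\cap B=\emptyset$ and $|D\cap B|\leq1$. A \emph{pullback sequence} is a sequence of components $D_k$ of $f^{-n_k}(D)$, where $n_k\to\infty$, such that the degrees of the maps $f^{n_k}\colon D_k\to D$ are finite and bounded. It is a \emph{degenerate Levy sequence} for $(f,A)$ if $\inf_k\diam_AD_k>0$. A \emph{witness} for $(D_k)$ is
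\begin{itemize}
\item either a pair of distinct points of $A$ that lie in every $D_k$,
\item or a closed curve in $S^2-A$ that, for every $k$, is not freely homotopic in $S^2-A$ to a curve disjoint from $D_k$.
\end{itemize}
\end{definition}

A pullback sequence with a witness is a degenerate Levy sequence; see Section \ref{subsec: obstructions}. Pulling a disk back around a Levy multicurve as in Theorem \ref{thm: prochorov} gives such a sequence.

For $p\in S^2$, take a small disk $D$ around $p$. Let $\nu(p)$ be the least common multiple of the degrees of $f^n$ on the components of $f^{-n}(D-\{p\})$, over all $n\geq0$. We call $p$ a \emph{puncture} if $\nu(p)=\infty$, and we write $\Sigma\subset P_f$ for the set of punctures. In finite degree, $\Sigma$ is the union of the critical cycles. In infinite degree, it also contains the orbits of the asymptotic values.

\begin{definition}\label{def: near punctures}
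The pair $(f,A)$ is \emph{realized near the punctures} if there are $\theta\in\Homeo_0(S^2,A)$, a neighborhood $U$ of $\Sigma$, and orientation-preserving homeomorphisms $\varphi,\psi\colon S^2\to\hC$, isotopic rel.\ $B\cup U$, such that $\varphi\circ f\circ\theta\circ\psi^{-1}$ is holomorphic.
\end{definition}

This notion is modeled on the c-equivalence of Cui and Tan \cite{CT}. It implies that $(f,B)$ is realized. If the punctures are isolated in $A$, it says nothing more (Lemma \ref{lem: isolated}).

\subsection{Main results}

\begin{maintheorem}\label{thm A}
Let $f$ be a Thurston map of finite or infinite degree with marked sets $B\subset A$, where $B$ is finite and $(f,B)$ is realized. Suppose that $A$ accumulates neither at an essential singularity nor at a periodic critical point of $f$. Then $(f,A)$ is realized if and only if it has no degenerate Levy sequence.
\end{maintheorem}

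Examples \ref{ex: critical} and \ref{ex: essential} show that the statement becomes false if either kind of accumulation is allowed. The second theorem has no restriction on $A$. It shows that any further obstruction is located at the punctures.

\begin{maintheorem}\label{thm B}
Let $f$ be a Thurston map of finite or infinite degree with marked sets $B\subset A$, where $B$ is finite. The following are equivalent:
\begin{enumerate}
\item\label{B1} $(f,A)$ is realized;
\item\label{B2} $(f,A)$ is realized near the punctures and has no degenerate Levy sequence;
\item\label{B3} $(f,A)$ is realized near the punctures and no pullback sequence has a witness.
\end{enumerate}
\end{maintheorem}

Theorem \ref{thm: prochorov} is not used in the proofs, and we recover it in Remark \ref{rem: finite}. At the other extreme, $A=S^2$, Main Theorem \ref{thm B} reads as follows.

\begin{corollary}
A Thurston map $f$ of finite or infinite degree is conjugate to a holomorphic map by an orientation-preserving homeomorphism if and only if $(f,S^2)$ is realized near the punctures and no two distinct points lie in all disks of a pullback sequence.
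\end{corollary}

Two questions are left open. We give no combinatorial description of the condition at the punctures when $A$ accumulates at an essential singularity or a critical cycle. We also do not know whether the Levy sequence in Main Theorem \ref{thm A} can be chosen with a witness when $A$ accumulates at a puncture. In all other cases of that theorem, including all maps of finite degree, it can.

\subsubsection{Strategy of proof}

The proof of Theorem \ref{thm: prochorov} in \cite{Pro} treats the extra periodic points one at a time, on invariant disks in Teichm\"uller space. A closed marked set need not have any extra periodic points, so we work on the sphere itself.

Let $g$ realize $(f,B)$. In finite degree, repeatedly lifting an isotopy produces a semiconjugacy $h$ from $f$ to $g$ that is a uniform limit of homeomorphisms. This is the construction of Rees and Shishikura \cite{Shi}; see also \cite{CPT}, and see \cite{BD4} for the relation between Levy cycles and expansion. Orbifold metrics were used to construct semiconjugacies of entire maps in \cite{MB}, under assumptions that give uniform expansion. In our generality $g$ need not be uniformly expanding, because a puncture may be a repelling periodic point. We use the absence of Levy sequences to correct $f$ near such points by isotopies rel.\ $A$, after which the lifted isotopies converge.

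Even if $h$ is injective on $A$, there may be no homeomorphism in the correct isotopy class that agrees with $h$ on $A$. We prove that one exists when no fiber of $h$ blocks a closed curve in $S^2-A$ (Lemma \ref{lem: avoidable} and Theorem \ref{thm: moore}). The argument follows the Baire category approach to Bing shrinking; see \cite{Dav}. Related extension theorems for isotopies of continua and of uniformly perfect sets are proved in \cite{OT,HOT}. A theorem of B\'eguin, Crovisier and Le Roux \cite{BCL} then passes from the finite subsets of $A$ to $A$ itself.

\subsection{Organization of the paper}

Section \ref{sec: background} fixes the notation, proves the estimates we need for holomorphic maps, and shows that Levy sequences are obstructions. Section \ref{sec: moore} is purely topological and contains the relative Moore theorem. In Section \ref{sec: marked} we prove Main Theorem \ref{thm B}, deduce Main Theorem \ref{thm A}, and give the examples.

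\section{Background}\label{sec: background}

\subsection{Notation and basic concepts}

We fix a round metric $d$ on $S^2$ and identify $S^2$ with $\hC$ when convenient. All homeomorphisms preserve orientation, and we often omit the sign $\circ$. The set of accumulation points of $A$ is $A'$. The \emph{track} of a point $x$ under an isotopy $(\phi_t)$ is the path $t\mapsto\phi_t(x)$. The isotopy is rel.\ $X$, or \emph{stationary} on $X$, if the points of $X$ have constant tracks. A compact set is \emph{cellular} if it is the intersection of a sequence of disks, each in the interior of the previous one.

Besides standard surface topology \cite{Eps,FM}, we use the following three theorems.

\begin{theorem}[{\cite[Theorem 1]{BCL}}]\label{thm: BCL}
Let $A\subset S^2$ be closed. A homeomorphism of $S^2$ that is isotopic to the identity relative to every finite subset of $A$ belongs to $\Homeo_0(S^2,A)$.
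\end{theorem}

\begin{theorem}[Moore, Youngs; see \cite{Sie} or {\cite[Section 25]{Dav}}]\label{thm: youngs}
Let $u\colon M\to N$ be a proper continuous surjection between open subsets of $S^2$ whose fibers are cellular. For every continuous $\varepsilon\colon M\to(0,\infty)$ there is a homeomorphism $\Phi\colon M\to N$ with $d(\Phi(x),u(x))<\varepsilon(x)$ for all $x$.
\end{theorem}

\begin{theorem}[Janiszewski; see {\cite[Section 1.1]{Pom}}]\label{thm: janiszewski}
Let $X_1,X_2\subset S^2$ be closed, with $X_1\cap X_2$ connected. Two points that are separated neither by $X_1$ nor by $X_2$ are not separated by $X_1\cup X_2$.
\end{theorem}

\subsection{Thurston maps and pullback maps}\label{subsec: thurston}

A \emph{Thurston map} is a map $f=\varphi^{-1}g\psi$ with finite postsingular set. Here $\varphi,\psi\colon S^2\to\hC$ are homeomorphisms, and $g$ is a non-constant, non-injective holomorphic map from $\hC-E_g$ to $\hC$. The set $E_g$ is closed and at most countable, and $g$ extends holomorphically to a neighborhood of none of its points. We recall the following facts from \cite[Sections 2.2--2.6]{Pro}.

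Iterates of $f$ are Thurston maps. A finite marked set $B$ has at least two points, and if $|B|=2$, then $(f,B)$ is realized by $z\mapsto z^{\pm\deg f}$. The map $f$ is a covering over $S^2-B$. If $D$ is a disk with $\partial D\cap B=\emptyset$ and $|D\cap B|\leq1$, then the components of $f^{-1}(\inter D)$ are simply connected. A component of $f^{-1}(D)$ of finite degree is a disk with the same two properties as $D$, and its degree is one if $D\cap B=\emptyset$.

Every isotopy $(\phi_t)$ rel.\ $B$ with $\phi_0=\id$ has a unique \emph{$f$-lift}: an isotopy $(\widetilde\phi_t)$ of $S^2$ with $\widetilde\phi_0=\id$ and $f\widetilde\phi_t=\phi_tf$. If $(\phi_t)$ is stationary on $X$, then its lift is stationary on $f^{-1}(X)\cup E_f$. Hence isotopies rel.\ $A$ lift to isotopies rel.\ $A$. We say that $f\theta$ is \emph{isotopic to $f$ rel.\ $A$} if $\theta\in\Homeo_0(S^2,A)$. By lifting, a composition of $k$ maps isotopic to $f$ rel.\ $A$ is isotopic to $f^k$ rel.\ $A$.

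For every homeomorphism $\varphi\colon S^2\to\hC$ there is a homeomorphism $\psi$, unique up to a M\"obius transformation, such that $\varphi f\psi^{-1}$ is holomorphic. We call it a \emph{pullback} of $\varphi$. Let $Q\supset B$ be finite with $|Q|\geq3$, and put $Q^+:=Q\cup f(Q-E_f)$. Then $[\varphi]\mapsto[\psi]$ defines a map of Teichm\"uller spaces
$$
\sigma_Q\colon\T_{Q^+}\to\T_Q .
$$
It does not change if $f$ is precomposed with an element of $\Homeo_0(S^2,Q)$. It is $1$-Lipschitz, since quasiconformal maps lift with the same dilatation. If $|B|\geq3$, the realizations of $(f,B)$ correspond to the fixed points of $\sigma_B$. In infinite degree, $\sigma_B$ strictly decreases distances.

It follows from the definition of $\nu$ that $\nu(z)\deg(f,z)$ divides $\nu(f(z))$. In particular, $f(\Sigma-E_f)\subset\Sigma$. The set $\Sigma$ does not change under isotopy rel.\ $B$ or under passing to an iterate.

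\subsection{Expansion for holomorphic maps}\label{subsec: expansion}

Let $g$ be a holomorphic Thurston map with a finite marked set $B$. Put $\Sigma^\circ:=\Sigma-E_g$. Let $\Srep$ be the set of periodic punctures whose cycles contain no critical point.

If $|B|\geq3$, let $\Orb$ be the orbifold on $\hC-\Sigma$ with weight $w=4\nu$ on $B-\Sigma$ and $w=1$ elsewhere. It is hyperbolic, and we denote its metric by $\rho$; see \cite[Appendix A]{McM} for orbifolds. The weights $w(g(z))/\deg(g,z)$ define an orbifold $\widetilde\Orb$ on $g^{-1}(\hC-\Sigma)$. The map $g\colon\widetilde\Orb\to\Orb$ is a covering, and the inclusion $\widetilde\Orb\to\Orb$ is holomorphic. By the Schwarz lemma,
$$
\kappa:=\rho/g^*\rho\leq1 .
$$
The set $Z:=(g^{-1}(B)\cup E_g)-B$ is non-empty, by the Riemann--Hurwitz formula or Picard's theorem. Each point of $Z$ is missing from $\widetilde\Orb$ or has even weight in it.

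If $|B|=2$, we normalize $g(z)=z^{\pm\deg g}$ and use the flat metric $\rho=|dz|/|z|$ on $\Orb=\C-\{0\}$. Then $\kappa=1/\deg g$ and $\Srep=\emptyset$. In both cases $\rho$ is complete and dominates a multiple of the spherical metric.

\begin{lemma}\label{lem: repelling}
The cycles in $\Srep$ are repelling.
\end{lemma}

\begin{proof}
Let $p\in\Srep$ have period $l$. The covering of $\hC-B$ associated with a small loop around $p$ is a punctured disk. This loop has a degree one lift under $g^l$ that again surrounds $p$. Hence the branch of $g^{-l}$ fixing $p$ lifts to a holomorphic self-map of the punctured disk, which extends by fixing the origin. This map omits the points over $Z$, so its derivative at the origin has modulus less than one.
\end{proof}

Let $H$ be the branch of $g^{-1}$ near $\Srep$ that permutes $\Srep$. Choose linearizing coordinates $\zeta$ at the points of $\Srep$ with $\zeta\circ H=\mu\zeta$, where $\mu$ is constant along each cycle. Define the \emph{depth} $\delta:=\log|\zeta|/\log|\mu|$ and put $V_s:=\{\delta\geq s\}$, so that $H(V_s)=V_{s+1}$. We scale $\zeta$ so that $V_{-1}$ consists of disjoint disks, each containing one point of $B$. The \emph{cylinder metric} $\rho_c:=|d\log\zeta|/|\log|\mu||$ is invariant under $H$, and $\delta$ is $1$-Lipschitz for it. Since $\rho$ has cusps at $\Srep$,
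\begin{equation}\label{eq: cusp}
C_0^{-1}\frac{\rho_c}{2+\delta}\leq\rho\leq C_0\frac{\rho_c}{2+\delta}\qquad\text{on }V_{-1}-B
\end{equation}
for some constant $C_0$.

A neighborhood $W$ of $\Sigma^\circ$ is \emph{standard} if it is a union of disjoint disks $W_p$, $p\in\Sigma^\circ$, with the following properties:
\begin{itemize}
\item the disks around $\Srep$ form $V_s$ for some $s\geq2$, and the other disks miss $V_{-1}$;
\item $g(W_p)\subset W_{g(p)}$ if $p$ lies in a critical cycle;
\item if $p$ is not periodic, then $g$ is defined on the $\rho$-neighborhood of $W_p$ of radius $1$ and maps it off every $W_q$ with $q\neq g(p)$.
\end{itemize}
For each $s\geq2$ there are standard neighborhoods whose remaining disks are arbitrarily small. Apart from at most $|B|$ initial points, an orbit segment in $W$ lies either near a critical cycle or in $V_s$.

The \emph{size} $\|\gamma\|$ of a path $\gamma$ in $\hC-B$ is the diameter of its lift to the universal cover of $\Orb$. Constant paths, including those in $B$, have size zero. Size is subadditive under concatenation. The \emph{cylinder size} of a path in $V_{-1}-B$ is defined in the same way using $\rho_c$. For an isotopy rel.\ $B$ with $t\in[0,1]$, the tracks that start outside a given neighborhood of $\Sigma$ are equicontinuous and lie in a compact part of $\Orb$. So their sizes are bounded.

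\begin{proposition}\label{prop: expansion}
Lifting a path by $g$ does not increase its size. Moreover, for every neighborhood $W$ of $\Sigma^\circ$ and every $L>0$ there are $\lambda<1$ and a sequence $\varepsilon_k\to0$ such that the following holds whenever $\|\gamma\|\leq L$:
\begin{enumerate}
\item\label{exp1} a $g$-lift of $\gamma$ that starts within $\rho$-distance $L$ of $\hC-W$ has size at most $\lambda\|\gamma\|$;
\item\label{exp2} if $\gamma$ starts outside $W$, then every $g^k$-lift of $\gamma$ has size at most $\varepsilon_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is clear if $|B|=2$, so let $|B|\geq3$. Each branch of $g^{-k}$ lifts to a holomorphic self-map of the universal cover $\D$ of $\Orb$. The hyperbolic derivative of this map is $\kappa_k(z):=\prod_{i<k}\kappa(g^i(z))$, where $z$ is the projection of the image point. This gives the first assertion. Balls in $\D$ are convex, and the $2L$-neighborhood of $\hC-W$ misses a standard neighborhood $W'$. So it suffices to prove that
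\begin{equation}\label{eq: kappa}
\lambda:=\sup_{z\notin W'}\kappa(z)<1\qquad\text{and}\qquad\sup_{g^k(z)\notin W'}\kappa_k(z)\to0 .
\end{equation}

Place a point over $Z$ at the origin of $\D$. The lift of $\widetilde\Orb$ includes holomorphically into the disk with one cone point of order $2$ at the origin. By the Schwarz lemma, $\kappa\leq2\sqrt{|\xi|}/(1+|\xi|)$ at the projection of $\xi\in\D$. Thus $\lambda<1$ provided that the $\rho$-distance to $Z$ is bounded outside $W'$.

Suppose it is not. Then it tends to infinity along a sequence converging to some $e\in\Sigma\cap E_g$. Hence there are round annuli shrinking to $e$, disjoint from $Z\cup B$, whose moduli tend to infinity. The hyperbolic lengths of their core circles $c_i$ in $\hC-(Z\cup B)$ tend to zero. So do the hyperbolic lengths of the curves $g(c_i)$ in $\hC-B$. Therefore $g(c_i)\subset\inter\Delta_i$ for round disks $\Delta_i$ with $\diam\Delta_i\to0$ and $\partial\Delta_i\cap B=\emptyset$. The component of $g^{-1}(\inter\Delta_i)$ containing $c_i$ is simply connected and omits $e$, so it contains the side of $c_i$ that omits $e$. These sides exhaust $\hC-\{e\}$. Hence $g$ is constant, a contradiction.

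For the second part of \eqref{eq: kappa}, consider an orbit $z,\dots,g^k(z)$ that ends outside $W'$. It never enters the disks of $W'$ around the critical cycles. Each of its first $k$ points outside $W'$ contributes a factor at most $\lambda$ to $\kappa_k(z)$. By \eqref{eq: cusp}, a maximal stay of length $l$ in the part $V_s$ of $W'$ contributes a factor at most $C_0^2(s+2)/(s+l+1)$. If $k$ is large, there are many points outside $W'$ or there is a long stay in $V_s$.
\end{proof}

\subsection{Obstructions}\label{subsec: obstructions}

We call a compact set $K$ \emph{essential} rel.\ $A$ if it contains two points of $A$, or if some closed curve in $S^2-A$ is not freely homotopic in $S^2-A$ to a curve disjoint from $K$. The pair or the curve is a \emph{witness} for $K$. It is then a witness for every compact set containing $\theta(K)$, where $\theta\in\Homeo_0(S^2,A)$. A given pair or curve is not a witness for any sufficiently small set. Hence a pullback sequence with a witness is a degenerate Levy sequence.

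The existence of a degenerate Levy sequence, or of one with a witness, is invariant under conjugation. By isotopy lifting, it is also invariant under isotopy of $f$ rel.\ $A$.

\begin{proposition}\label{prop: shrinking}
If $(D_k)$ is a pullback sequence of a holomorphic Thurston map $g$, then $\diam D_k\to0$. Consequently, a realized pair $(f,A)$ has no degenerate Levy sequence.
\end{proposition}

\begin{proof}
The curve $\partial D_k$ is a $g^{n_k}$-lift of $\partial D$ traversed a bounded number of times. By Proposition \ref{prop: expansion}\eqref{exp2}, $\diam\partial D_k\to0$. For large $k$, the disk $D_k$ omits two points of $B$. This is clear if $|B|\geq3$, and for $|B|=2$ it follows from the bound on the degree. So $D_k$ is the small side of $\partial D_k$. Finally, if $\varphi$ and $\psi$ realize $(f,A)$, then $f\psi^{-1}\varphi$ is isotopic to $f$ rel.\ $A$ and is conjugate by $\varphi$ to a holomorphic map.
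\end{proof}

\section{Limits of homeomorphisms and closed sets}\label{sec: moore}

In this section $A\subset S^2$ is any closed set with at least two points.

\subsection{Near-homeomorphisms}\label{subsec: near}

A \emph{near-homeomorphism} is a uniform limit $h$ of homeomorphisms of $S^2$. It is surjective and its fibers are cellular. Indeed, take homeomorphisms $\psi_i$ within distance $2^{-i}/10$ of $h$. Then $h^{-1}(y)$ is the nested intersection of the $\psi_i$-preimages of the round disks of radius $2^{-i}$ about $y$. It follows that preimages of continua under $h$ are continua.

Let $h$ be injective on a finite set $Q$. There are homeomorphisms arbitrarily close to $h$ that agree with $h$ on $Q$. Any two of them that are close enough to $h$, say $\varphi$ and $\psi$, are isotopic rel.\ $Q$, because $\varphi\psi^{-1}$ fixes $h(Q)$ and is close to the identity. We denote their isotopy class rel.\ $Q$ by $[h]_Q$.

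This class is natural under composition with homeomorphisms on either side. It is locally constant among the near-homeomorphisms with given values on $Q$. If $|Q|\geq3$ and homeomorphisms $\psi_k$ converge uniformly to $h$, then $[\psi_k]\to[h]_Q$ in $\T_Q$. To see this, correct the values of $\psi_k$ on $Q$ by diffeomorphisms that tend to the identity in the $C^1$ topology.

\subsection{Avoidable sets}

Homotopies of paths fix the endpoints. A compact set $X$ is \emph{avoidable} rel.\ $A$ if every path in $S^2-A$ with endpoints outside $X$ can be homotoped off $X$ in $S^2-A$. It is \emph{rooted} if each of its components meets $A$. The empty set is rooted.

\begin{lemma}\label{lem: avoidable}
A cellular set $K$ that meets $A$ and is not essential rel.\ $A$ is avoidable rel.\ $A$.
\end{lemma}

\begin{proof}
Let $M$ be a component of $S^2-A$. Since $K\cap A$ is a point and $S^2-K$ is connected, $M-K$ is connected by Theorem \ref{thm: janiszewski}. We must show that the image $\Pi_0$ of $\pi_1(M-K)$ in the free group $\Pi=\pi_1(M)$ is all of $\Pi$. By assumption, every element of $\Pi$ is conjugate into $\Pi_0$. If $\Pi_0$ is abelian, then it is cyclic and maps onto the abelianization of $\Pi$. So $\Pi$ is cyclic and $\Pi=\Pi_0$.

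Otherwise, let $\eta\neq1$ be a commutator in $\Pi_0$, and let $\gamma\in\Pi$. Choose a compact connected subsurface $S\subset M-K$ that contains a based loop representing $\eta$ and a loop freely homotopic to $\eta\cdot\gamma\eta\gamma^{-1}$. Add to $S$ those complementary disks that miss $A$; they also miss $K$. Now each boundary curve of $S$ separates $A$, so it has infinite order in $H_1(M)$.

The group $\Pi$ acts on the tree dual to the lifts of $\partial S$. A non-trivial commutator fixes no edge. Hence $\eta$ fixes exactly one vertex $v$, whose stabilizer is $\pi_1(S)$, and $\gamma\eta\gamma^{-1}$ fixes only $\gamma v$. Their product also fixes a vertex, so the two elements have a common fixed vertex \cite[Section I.6.5]{Ser}. Thus $\gamma v=v$ and $\gamma\in\Pi_0$.
\end{proof}

\begin{lemma}\label{lem: union}
All sets below are compact.
\begin{enumerate}
\item\label{un1} Suppose that $X_1\cap X_2$ is rooted. If a path in $S^2-A$ can be homotoped in $S^2-A$ off $X_1$ and also off $X_2$, then it can be homotoped off $X_1\cup X_2$.
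\item\label{un2} Suppose that $C\supset A$ and that $C$ and $X\cap C$ are rooted. If $X$ is avoidable rel.\ $A$, then it is avoidable rel.\ $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\colon\widetilde M\to M$ be the universal cover of a component of $S^2-A$. Compactify $\widetilde M$ to a sphere by a point $\infty$, and put $\widehat X:=\pi^{-1}(X)\cup\{\infty\}$. A path in $M$ with endpoints outside $X$ can be homotoped off $X$ exactly when $\widehat X$ does not separate the endpoints of its lift.

If $X$ is rooted, then $\widehat X$ is connected. Otherwise $\pi^{-1}(X)$ has a non-empty compact relatively open subset. Its projection is open and closed in $X$ and misses $A$, which is impossible. So \eqref{un1} follows from Theorem \ref{thm: janiszewski}.

For \eqref{un2}, let $\alpha$ be a path in $S^2-C$ with endpoints outside $X$. By \eqref{un1}, it is homotopic in $S^2-A$ to a path $\beta$ that misses $X\cup C$. Lifts of $\alpha$ and $\beta$ with common endpoints lie in one complementary component of the continuum $\widehat C$. This component is simply connected, so $\alpha$ and $\beta$ are homotopic in $S^2-C$.
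\end{proof}

\begin{lemma}\label{lem: clearing}
Let $C$ and $X$ be compact sets such that every component of $X$ meets $C$. Let $\Gamma$ be a finite union of disjoint Jordan curves, each meeting $C$, with $\Gamma\cap C\cap X=\emptyset$. Suppose that each component $\ell$ of $\Gamma-C$ contains a compact arc $\alpha\supset\ell\cap X$ that can be homotoped off $X$ in $S^2-C$. Then an isotopy with compact support in $S^2-C$ moves $\Gamma$ off $X$.
\end{lemma}

The assumption on the arcs holds, in particular, if $X$ is avoidable rel.\ $C$.

\begin{proof}
By the Schoenflies theorem, we may assume that $\Gamma$ is smooth. Only finitely many components $\ell$ meet $X$. Replace their arcs $\alpha$ by homotopic paths that miss $X$. This turns $\Gamma$ into a compact set $\Gamma_1\supset\Gamma\cap C$ disjoint from $X$. Take a smooth function equal to $0$ on $X$ and to $1$ on $\Gamma_1$. Let $\Lambda$ be an intermediate regular level set transverse to $\Gamma$. Then $\Gamma\cap\Lambda$ is a finite subset of $S^2-C$.

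Discard the components of $\Lambda$ that bound disks in $S^2-C$. Such disks miss both $C$ and $X$. So, by parity of crossings, $\Lambda$ still separates $X$ from $\Gamma\cap C$.

The components of $\Gamma-C$ and $\Lambda-C$ now lift to properly embedded lines in the universal covers of the components of $S^2-C$. Each $\ell$ can be moved off $\Lambda$ by a compactly supported homotopy. Hence each lift of $\ell$ crosses each line over $\Lambda$ an even number of times. If $\Gamma\cap\Lambda\neq\emptyset$, some pair of lines therefore crosses twice. An innermost disk then projects to a bigon between $\Gamma$ and $\Lambda$ in $S^2-C$, as in the proof of the bigon criterion \cite[Section 1.2.4]{FM}. Pushing $\Gamma$ across this bigon removes two crossings and preserves the parity condition.

After finitely many steps, $\Gamma\cap\Lambda=\emptyset$. Each curve of $\Gamma$ still contains a point of $\Gamma\cap C$, so it misses $X$.
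\end{proof}

\subsection{A relative Moore theorem}

\begin{theorem}\label{thm: moore}
Let $h$ be a near-homeomorphism that is injective on $A$. Suppose that every fiber of $h$ that meets $A$ is avoidable rel.\ $A$. Then there is a homeomorphism $\Phi$ with $\Phi|A=h|A$ and $\Phi\in[h]_Q$ for every finite $Q\subset A$.
\end{theorem}

\begin{proof}
For compact $Y\subset h(A)$, the set $Y^*:=h^{-1}(Y)$ is rooted. It is also avoidable rel.\ $A$. Indeed, a path with endpoints outside $Y^*$ can be homotoped off the fiber over any $y\in Y$, and hence off $Y_y^*$ for some compact neighborhood $Y_y$ of $y$ in $Y$. Finitely many sets $Y_y$ cover $Y$, and Lemma \ref{lem: union}\eqref{un1} applies inductively.

\begin{claim}
For every disk $D\subset S^2-A$ there is $\theta\in\Homeo_0(S^2,A)$, with $h\theta$ arbitrarily close to $h$, such that $h\theta(D)\cap h(A)=\emptyset$.
\end{claim}

The component $M$ of $S^2-A$ containing $D$ has at least two boundary points, so $h$ is not constant on $M-D$. After enlarging $D$, we may assume that $h$ is not constant on $\partial D$.

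There is a universal integer $c$ with the following property. For every small $\varepsilon>0$, the sphere is covered by finitely many round disks $\Delta_i$ whose open concentric doubles $O_i$ have diameter at most $\varepsilon$ and split into $c$ families of pairwise disjoint sets. Number the disks family by family. Take $\varepsilon$ so small that $\diam h(A)>\varepsilon$ and $\diam h(\partial D)>(2c+1)\varepsilon$. Put $Y_i:=h(A)\cap\Delta_i$ and $Z_i:=Y_1\cup\dots\cup Y_i$, with $Z_0:=\emptyset$.

We construct $\theta_i\in\Homeo_0(S^2,A)$, supported in $h^{-1}(O_i)$, such that $\Gamma_i:=\theta_i\cdots\theta_1(\partial D)$ misses $Z_i^*$. Each point is moved by at most one map from each family, so $h\theta_i\cdots\theta_1$ stays within $c\varepsilon$ of $h$. Given $\Gamma_{i-1}$, where $\Gamma_0=\partial D$, put
$$
X:=Y_i^*,\qquad C:=A\cup Z_{i-1}^*\cup h^{-1}(S^2-O_i).
$$
The set $h^{-1}(S^2-O_i)$ is connected and meets $A$, so $C$ is rooted. The set $X\cap C=(X\cap A)\cup(Y_i\cap Z_{i-1})^*$ is rooted and disjoint from $\Gamma_{i-1}$. By Lemma \ref{lem: union}\eqref{un2}, $X$ is avoidable rel.\ $C$. The curve $\Gamma_{i-1}$ meets $C$, because $\diam h(\Gamma_{i-1})>\varepsilon$. Lemma \ref{lem: clearing} now provides $\theta_i$.

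Let $\theta$ be the composition of all the $\theta_i$. A fiber over a point of $h(A)$ is connected, misses $\theta(\partial D)$, and contains a point of $A$. Hence it misses $\theta(D)$. This proves the claim.

Let $\mathcal X$ be the uniform closure of $\{h\theta:\theta\in\Homeo_0(S^2,A)\}$. Every $u\in\mathcal X$ is a near-homeomorphism with $u|A=h|A$ and $[u]_Q=[h]_Q$ for all finite $Q\subset A$. For a disk $D\subset S^2-A$, the condition $u(D)\cap h(A)=\emptyset$ is open in $\mathcal X$. It is also dense: to approximate $h\theta_0$, apply the claim to $\theta_0(D)$. Countably many disks cover $S^2-A$. By Baire's theorem, there is $u\in\mathcal X$ with $u^{-1}(h(A))=A$.

Apply Theorem \ref{thm: youngs} to $u\colon S^2-A\to S^2-h(A)$. We get homeomorphisms $\Phi_k$ between these sets with $d(\Phi_k(x),u(x))<d(u(x),h(A))/(2k)$. Extended by $h|A$, they become homeomorphisms of $S^2$ that converge to $u$. The geodesic homotopy from $\Phi_k$ to $u$ is constant on $A$ and keeps $S^2-A$ off $h(A)$. Hence the maps $\Phi_k\colon S^2-Q\to S^2-h(Q)$ are pairwise homotopic, and so the $\Phi_k$ are isotopic rel.\ $Q$ \cite{Eps}. Therefore $\Phi_1\in[u]_Q=[h]_Q$.
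\end{proof}

\section{Marked Thurston maps}\label{sec: marked}

\subsection{Maps realized near the punctures}

\begin{proof}[Proof of Main Theorem \ref{thm B}]
If $\varphi$ and $\psi$ realize $(f,A)$, then Definition \ref{def: near punctures} holds with $\theta=\psi^{-1}\varphi$ and the pair $\varphi,\varphi$. Together with Section \ref{subsec: obstructions}, this gives \eqref{B1}$\Rightarrow$\eqref{B2}$\Rightarrow$\eqref{B3}.

Assume \eqref{B3}. We may suppose that $|A|\geq3$, since otherwise $A=B$. Change $f$ by an isotopy rel.\ $A$ and conjugate. Then $S^2=\hC$ and $f=g\phi_1^0$, where $g$ is holomorphic and $(\phi^0_t)_{t\in[0,1]}$ is an isotopy rel.\ $B\cup U$ starting at the identity. We use the notation of Section \ref{subsec: expansion} for $g$.

\smallskip\noindent\emph{Step 1. Conjugating $f$ to a small perturbation of $g$.}
Let $(\phi^n_t)$ be the $g^n$-lift of $(\phi^0_t)$. Put $\varphi_0:=\id$, $\varphi_{n+1}:=\phi^n_1\varphi_n$, and $A_n:=\varphi_n(A)$. By induction,
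\begin{equation}\label{eq: lifts}
g\varphi_{n+1}=\varphi_nf\qquad\text{and}\qquad\varphi_nf\varphi_n^{-1}=g\phi^n_1 .
\end{equation}
A non-constant track of $\phi^n$ is a $g^n$-lift of a track of $\phi^0$ that starts outside $U$. By Proposition \ref{prop: expansion}\eqref{exp2}, the sizes of the tracks of $\phi^n$ tend to zero uniformly.

Fix a standard neighborhood $W$ with $s=2$ whose disks around the critical cycles lie in $U$. Every $\phi^n$ is stationary on those disks. Let $\lambda<1$ be given by Proposition \ref{prop: expansion} for $W$ and $L=1$.

\smallskip\noindent\emph{Step 2. Correcting $f$ near the repelling punctures.}
If $\Srep=\emptyset$, no correction is needed. In that case read the rest of the proof with $m=0$, $N=1$, trivial isotopies $\theta$ and $\widehat\theta$, and empty sets $V_s$.

Fix $0<\varepsilon<1/8$ with $8C_0\varepsilon<1-\lambda$. Choose $m$ so that, for all $i\geq m$, the tracks of $\phi^i$ starting in $\{0\leq\delta\leq1\}$ stay in $V_{-1}$ and have cylinder size at most $\varepsilon$. Then $V_1\subset\phi_t^m(\inter V_0)\subset V_{-1}$ for all $t$. Pulling back by $H$, we obtain for every $r\geq0$:
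\begin{gather}
\text{tracks of $\phi^{m+r}$ starting in $\{0\leq\delta\leq r+1\}$ have cylinder size at most $\varepsilon$;}\label{eq: shallow}\\
\phi_t^{m+r}=H^r\phi_t^mH^{-r}\text{ on }V_r,\qquad A_{m+r}\cap V_r\subset H^r(A_m\cap V_0).\label{eq: deep}
\end{gather}
The last inclusion follows from $g^r\varphi_{m+r}=\varphi_mf^r$.

The map $G:=(\phi^m_1)^{-1}H\colon V_0\to\inter V_0$ is an inverse branch of $g\phi^m_1$. The set $K:=\bigcap_jG^j(V_0)$ has one component $K_p$ for each $p\in\Srep$, and $K_p$ is cellular. It is not essential rel.\ $A_m$. Otherwise the components of $G^j(V_0)$ containing $p$, for $j$ divisible by the period of $p$, would form a pullback sequence with a witness. So $K_p\cap A_m=\{p\}$, and $K_p$ is avoidable rel.\ $A_m$ by Lemma \ref{lem: avoidable}.

Choose $s_0\geq2$ such that $\phi^m$ is stationary on $V_{s_0}$. Then $G=H$ on $V_{s_0}$. We claim that there is an isotopy $(\theta_t)$, with $\theta_0=\id$ and with compact support in $\inter V_0-A_m$, such that $\theta_1(K)\subset\inter V_{s_0}$. We construct it in each component $D\ni p$ of $V_0$ separately.

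If $p$ is isolated in $A_m$, then $K_p$ lies in the interior of a disk in $D$ with no other marked point, and we push it radially towards $p$. Otherwise, take a circle $\Gamma\subset D$ of constant depth greater than $s_0$ that meets $A_m$. Apply Lemmas \ref{lem: union}\eqref{un2} and \ref{lem: clearing} with $X=K_p$ and $C=A_m\cup(S^2-\inter D)$. They give an isotopy that moves $\Gamma$ off $K_p$, and its inverse moves $K_p$ inside $\Gamma$.

Choose $s_1\geq s_0$ such that $\theta$ is stationary on $V_{s_1}$. Choose an integer $N>s_1$ with $\theta_1G^N(V_0)\subset V_{s_0}$. Put $G_j:=\theta_1G$ if $N$ divides $j$, and $G_j:=G$ otherwise. Each $G_j$ maps $V_0$ into itself and $V_{s_1}$ into itself. Any $3N$ consecutive factors contain the block $G^{N-1}\theta_1G^N$. Hence
\begin{equation}\label{eq: trap}
G_jG_{j+1}\cdots G_{j+3N-1}(V_0)\subset V_{s_1}\qquad\text{for all }j .
\end{equation}

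We now move this correction deep into the cusps. Let $r\geq2$ be a large integer, to be fixed in Step 3, and put $n:=m+r$. Define $\widehat\theta_t:=H^r\theta_tH^{-r}$ on $V_r$ and $\widehat\theta_t:=\id$ elsewhere. By \eqref{eq: deep}, this is an isotopy rel.\ $A_n$. For $j\geq0$, put
$$
\chi^j_t:=\begin{cases}\phi^n_t\widehat\theta_t^{-1}&\text{if $N$ divides $j$,}\\ \phi^n_t&\text{otherwise,}\end{cases}\qquad\qquad f_j:=g\chi_1^j .
$$
Each $f_j$ is isotopic rel.\ $A_n$ to $g\phi^n_1$, and $H^rG_jH^{-r}$ is an inverse branch of $f_j$ on $V_r$.

By \eqref{eq: deep}, the tracks of $\chi^j$ starting in $V_r$ lie in $V_{r-1}$ and have cylinder size at most a constant $C_1$ independent of $r$. They are constant if they start in $V_{r+s_1}$. By \eqref{eq: cusp} and Step 1, the supremum $\beta_r$ of the sizes of all tracks of all $\chi^j$ tends to zero as $r\to\infty$.

\smallskip\noindent\emph{Step 3. The lifted isotopies have bounded tracks.}
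Define isotopies $(\psi^j_t)_{t\geq0}$ by $\psi^j_t:=\chi^j_t$ for $t\leq1$, and then by lifting:
\begin{equation}\label{eq: psi}
g\psi^j_{t+1}=\psi_t^{j+1}f_j .
\end{equation}
They depend only on $j$ modulo $N$. Given $j$ and a point $x_0$, write $x_{i+1}:=f_{j+i}(x_i)$ and $\gamma_i(t):=\psi^{j+i}_t(x_i)$. The restriction $\gamma_0[i,\infty)$ is a $g^i$-lift of $\gamma_i$. If $x_i$ is an essential singularity of $f_{j+i}$, the orbit stops and $\gamma_0$ is constant after time $i+1$.

\begin{claim}
If $r$ is large enough, then $\|\gamma_0[0,k+1]\|\leq1-\lambda$ whenever $k\geq0$ and $x_0,\dots,x_{k-1}\in W$.
\end{claim}

First let $x_0,\dots,x_{k-1}\in V_2-B$. The paths $\gamma_i[0,1]$ stay in $V_1$ for $i<k$, and by induction $\gamma_0[i,i+1]=H^i(\gamma_i[0,1])$. So the cylinder size of $\gamma_0[0,k]$ is at most the sum of the cylinder sizes of these paths.

The inverse branches $H^rG_jH^{-r}$ map $V_r$ into itself. Hence the indices $i<k$ with $x_i\in V_r$ form an initial segment, which is empty unless $\delta(x_0)\geq r$. By \eqref{eq: trap}, all but the last $3N$ of them satisfy $x_i\in V_{r+s_1}$ and contribute nothing. Each remaining index contributes at most $\varepsilon$ by \eqref{eq: shallow}, and satisfies $\delta(x_{i+1})\leq\delta(x_i)-3/4$. So there are at most $2\delta(x_0)$ remaining indices. The cylinder size of $\gamma_0[0,k]$ is therefore at most
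$$
(2\varepsilon+3NC_1/r)\,\delta(x_0).
$$
For large $r$ this is at most $\delta(x_0)/2$, so the path stays at depth at least $\delta(x_0)/2$. By \eqref{eq: cusp}, $\|\gamma_0[0,k]\|\leq2C_0(2\varepsilon+3NC_1/r)$.

In general, let $\beta_r\leq1$. Since $W$ is standard, after at most $|B|$ initial points the segment $x_0,\dots,x_{k-1}$ lies either in $V_2$ or near a critical cycle, where the $\chi^j$ are stationary. Lifting does not increase size, so
$$
\|\gamma_0[0,k+1]\|\leq(|B|+1)\beta_r+4C_0\varepsilon+6NC_0C_1/r ,
$$
where the last two terms are absent if $\Srep=\emptyset$. This proves the claim, and we fix $r$ accordingly.

We now show, by induction on the integer $l$, that $\|\gamma_0[0,l]\|\leq1$ for all $j$ and $x_0$. If $x_0,\dots,x_{l-2}\in W$, the claim applies. Otherwise, let $k$ be the first index with $x_k\notin W$. The path $\gamma_k[1,l-k]$ is constant or is a $g$-lift of $\gamma_{k+1}[0,l-k-1]$, and it starts within $\rho$-distance $1$ of $x_k$. By the induction hypothesis and Proposition \ref{prop: expansion}\eqref{exp1}, its size is at most $\lambda$. The same holds for its lift $\gamma_0[k+1,l]$. Together with the claim, this gives $\|\gamma_0[0,l]\|\leq1$.

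\smallskip\noindent\emph{Step 4. The semiconjugacy.}
Let $W'$ be obtained from $W$ by replacing $V_2$ with $V_{r+s_1}$. All $\chi^j$ are stationary on the disks of $W'$ around the periodic punctures. Let $k>|B|$, and let $i\geq k-|B|$ be the first index with $x_i\notin W'$. The points $x_l$ with $k\leq l<i$ lie in those disks. So, apart from a constant initial piece, $\gamma_0[k,\infty)$ is part of a $g^i$-lift of $\gamma_i$. If there is no such index $i$, it is constant.

By Step 3 and Proposition \ref{prop: expansion}\eqref{exp2}, $\|\gamma_0[k,\infty)\|\to0$ uniformly in $x_0$. Hence $\psi^j_t$ converges uniformly to a near-homeomorphism $h_j$. This map fixes $B$ and moves every point of $\Orb$ by $\rho$-distance at most $1$. In particular, its fibers over $\Sigma$ are points.

Suppose that $x_1=f_j(x_0)$ is defined. Then $\gamma_1$ is constant or converges to a point outside $\Sigma$. All components of the $g$-preimage of a small disk around such a point have finite degree. So in both cases $\gamma_0$ converges to a point in the domain of $g$, and
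$$
gh_j(x_0)=h_{j+1}f_j(x_0).
$$
On $E_{f_j}$, the map $h_j$ equals the bijection $\chi_1^j\colon E_{f_j}\to E_g$. Therefore the fibers of $h_j$ over $E_g$ are points too.

\smallskip\noindent\emph{Step 5. No fiber of $h_0$ is essential rel.\ $A_n$.}
Let $X=h_0^{-1}(y)$ and $y_k=g^k(y)$. As long as $y_k$ is defined, the map $F_k:=f_{k-1}\cdots f_0$ is defined on $X$ and sends it into $h_k^{-1}(y_k)$. The fibers of $F_k$ are countable and $X$ is a continuum. So $X$ is a point if some $y_k$ lies in $E_g\cup\Sigma$. Assume that this does not happen.

Suppose first that $y_k$ tends to $\Sigma$. Then $y_k\notin V_0$ for large $k$, since each stay in $V_0$ ends in the compact set $\{0\leq\delta\leq1\}$. For $x_0\in X$, the point $x_k=F_k(x_0)$ is within $\rho$-distance $1$ of $y_k$, so it tends to $\Sigma-\Srep$. Hence for large $k$ the corrections play no role, and the points $z_k:=\varphi_n^{-1}(x_k)$ form an $f$-orbit tending to $\Sigma$. By \eqref{eq: lifts}, $g^n(x_k)=z_{k+n}\in U$ for large $k$. Thus $x_k$ has a constant track under $\chi^k$ for all large $k$, and so $x_k=h_k(x_k)=y_k$. It follows that $X\subset\bigcup_kF_k^{-1}(y_k)$ is countable, so $X$ is again a point.

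Otherwise, a subsequence of $(y_k)$ converges to a point $z\notin\Sigma$, with all its indices congruent to one $j$ modulo $N$. The cellular set $h_j^{-1}(z)$ lies in the interior of a disk $D$ with $D\cap B\subset\{z\}$ and $\partial D\cap B=\emptyset$. For infinitely many $k$ we have $F_k(X)\subset h_j^{-1}(y_k)\subset D$. Write $F_k=(g\phi^n_1)^k\Theta_k$ with $\Theta_k\in\Homeo_0(S^2,A_n)$. Then $\Theta_k(X)$ lies in a component $D_k$ of $(g\phi^n_1)^{-k}(D)$, whose degree is at most $\nu(z)<\infty$. A witness for $X$ would be a witness for the pullback sequence $(D_k)$. So $X$ is not essential.

\smallskip\noindent\emph{Step 6. The realization.}
By Step 5, Lemma \ref{lem: avoidable} and Theorem \ref{thm: moore}, there is a homeomorphism $\Phi$ with $\Phi\in[h_0]_Q$ for every finite $Q\subset A_n$. Fix a finite set $Q_0$ with $B\subset Q_0\subset A_n$ and $|Q_0|\geq3$, and consider finite sets $Q$ with $Q_0\subset Q\subset A_n$.

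All the maps $f_j$ induce the same map $\sigma_Q$ as $g\phi^n_1$. By \eqref{eq: psi} and induction on $k$, the point $\tau_k(Q):=[\psi^j_k]\in\T_Q$ does not depend on $j$, and $\tau_{k+1}(Q)=\sigma_Q(\tau_k(Q^+))$. By Section \ref{subsec: near}, $\tau_k(Q)$ converges to the class of $\Phi$ in $\T_Q$, and likewise for $Q^+$. Hence $\sigma_Q([\Phi])=[\Phi]$.

Let $\Psi$ be the pullback of $\Phi$ under $g\phi^n_1$ that agrees with $\Phi$ at three chosen points of $Q_0$. We have shown that $\Psi$ is isotopic to $\Phi$ relative to every finite subset of $A_n$. By Theorem \ref{thm: BCL}, they are isotopic rel.\ $A_n$. So $(g\phi^n_1,A_n)$ is realized, and by \eqref{eq: lifts} so is $(f,A)$.
\end{proof}

\subsection{Isolated punctures}

We use the following consequence of the isotopy extension theorem \cite[Corollary 1.2]{EK}. Suppose that an isotopy $(\phi_t)$ with $\phi_0=\id$ fixes a point $p$. Then there is an isotopy that starts at the identity, is supported in a prescribed neighborhood of $p$, and agrees with $(\phi_t)$ near $p$. We call it a \emph{cut-off} of $(\phi_t)$ at $p$.

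\begin{lemma}\label{lem: isolated}
Suppose that $\varphi f\psi^{-1}$ is holomorphic, where $\varphi$ and $\psi$ are isotopic relative to $B$ and a neighborhood of $\Sigma\cap A'$. Then $(f,A)$ is realized near the punctures. In particular, this holds if $(f,B)$ is realized and $\Sigma\cap A'=\emptyset$.
\end{lemma}

\begin{proof}
Write the given isotopy as $(\varphi\phi_t)$. Let $(\theta_t)$ be the composition of cut-offs of $(\phi_t)$ at the points of $\Sigma-A'$, with small disjoint supports. It is an isotopy rel.\ $A$. The isotopy $(\varphi\phi_t\theta_t^{-1})$ joins $\varphi$ to $\psi\theta_1^{-1}$ relative to $B$ and a neighborhood of $\Sigma$. These two homeomorphisms satisfy Definition \ref{def: near punctures} for $f\theta_1^{-1}$.
\end{proof}

\begin{remark}\label{rem: finite}
The construction also yields the Levy multicurve of Theorem \ref{thm: prochorov}. Let $A$ be finite, $(f,B)$ realized, and $(f,A)$ obstructed. By Lemma \ref{lem: isolated}, the proof of Main Theorem \ref{thm B} can be started. A cellular set is now essential exactly when it contains two marked points. So either some $K_p$ in Step 2 contains two marked points, or Steps 2--4 go through and some fiber of $h_0$ does.

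In the first case, $G^{-1}$ is injective on $K$ and preserves marked points. Hence every component of $K$ along the cycle of $p$ contains two marked points. For large $j$, the set $G^j(V_0)-K$ has none. The boundary curves of $G^j(V_0)$ around this cycle then form the required multicurve.

In the second case, for $y\in h_0(A_n)$ let $D_y$ be the $\psi^0_k$-preimage of a small round disk about $y$, with $k$ large. Its isotopy class rel.\ $A_n$ does not depend on these choices. As in Step 6, $\psi^0_k$ and $\psi^1_k$ are isotopic rel.\ $A_n$. So by \eqref{eq: psi}, $D_y$ is isotopic to a pullback of $D_{g(y)}$ of degree $\deg(g,y)$. If $D_y$ contains two marked points, then $y\notin E_g\cup\Sigma$ by Step 4, and $D_{g(y)}$ contains two marked points as well. The orbit of $y$ thus falls on a cycle without critical points. The curves $\partial D_y$ along this cycle form the required multicurve.
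\end{remark}

\subsection{Realizability question}

\begin{proof}[Proof of Main Theorem \ref{thm A}]
One direction is Proposition \ref{prop: shrinking}. Assume that $(f,A)$ has no degenerate Levy sequence. If $\Sigma_1:=\Sigma\cap A'$ is empty, apply Lemma \ref{lem: isolated} and Main Theorem \ref{thm B}. So let $\Sigma_1\neq\emptyset$.

The map $f$ is defined on $A'$ and has discrete fibers, so $f(A')\subset A'$ and $f(\Sigma_1)\subset\Sigma_1$. Let $\Sigma_0$ be the set of periodic points in $\Sigma_1$. Their cycles contain no critical points. Hence $f$ has infinite degree and $|B|\geq3$. We consider only those $m$ for which $f^m$ fixes $\Sigma_0$ pointwise and maps $\Sigma_1$ into $\Sigma_0$. We first realize $(f^m,A)$ for one such $m$, and then return to $f$.

\smallskip\noindent\emph{Step 1. Nested disks around $\Sigma_0$.}
Choose disjoint round disks $D_p$ centered at the points $p\in\Sigma_0$, with $D_p\cap B=\{p\}$ and $\partial D_p\cap A\neq\emptyset$. Put $D:=\bigcup D_p$ and $\Gamma:=\partial D$. Let $X_p$ be the component of $f^{-m}(D_p)$ containing $p$. It has degree one, so $\diam_AX_p\to0$ as $m\to\infty$. Fix $m$ so large that each $X_p$ is moved into $\inter D_p$ by some isotopy $(\theta^p_t)$ rel.\ $A$. Then $X:=\bigcup X_p$ misses $\Gamma\cap A$.

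Let $\ell$ be a component of $\Gamma-A$. Take a compact arc $\alpha\subset\ell$ containing $\ell\cap X$ whose endpoints are very close to $\Gamma\cap A$. The tracks of these endpoints under $(\theta_t^p)^{-1}$ miss $X$, and $(\theta^p_1)^{-1}(\alpha)$ misses $X_p$. So $\alpha$ can be homotoped off each $X_p$. The disks $X_p$ are disjoint, so $\alpha$ can be homotoped off $X$ by Lemma \ref{lem: union}\eqref{un1}.

By Lemma \ref{lem: clearing} with $C=A$, there is $\theta\in\Homeo_0(S^2,A)$ with $\theta(\Gamma)\cap X=\emptyset$. Hence $F:=f^m\theta$ has an inverse branch $G\colon D\to\inter D$ that fixes $\Sigma_0$. Extend $G$ to a homeomorphism of $S^2$.

\smallskip\noindent\emph{Step 2. Making $\Sigma_0$ topologically repelling.}
The cellular sets $K_p:=\bigcap_jG^j(D_p)$ are not essential rel.\ $A$, since $F$ has no degenerate Levy sequence. Put $C:=A\cup(S^2-\inter G(D))$. Then $K_p\cap C=\{p\}$, and $K_p$ is avoidable rel.\ $C$ by Lemmas \ref{lem: avoidable} and \ref{lem: union}\eqref{un2}.

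Let $u$ be a near-homeomorphism that is the identity outside $G(D)$, sends each $K_p$ to $p$, and has the sets $K_p$ as its only possible non-trivial fibers. By Theorem \ref{thm: moore}, there is a homeomorphism $\Phi$ with $\Phi\in[u]_Q$ for all finite $Q\subset C$. Since $G(K_p)=K_p$, there is a homeomorphism $G_*$ with $G_*u=uG$. The disks $G_*^j(D_p)$ are strictly nested and shrink to $p$. Matching fundamental annuli shows that $G_*$ is topologically conjugate near $p$ to any given linear contraction of $\C$.

We have $G^{-1}(A)\subset C$, because $G^{-1}=F$ on $G(D)$. So for finite $Q\subset A$, both $G_*^{-1}\Phi$ and $\Phi G^{-1}$ lie in the class $[G_*^{-1}u]_Q=[uG^{-1}]_Q$. By Theorem \ref{thm: BCL},
$$
\vartheta:=G\Phi^{-1}G_*^{-1}\Phi\in\Homeo_0(S^2,A).
$$
The map $F_1:=F\vartheta$ is isotopic to $f^m$ rel.\ $A$, and it equals $\Phi^{-1}G_*^{-1}\Phi$ near $\Sigma_0$.

\smallskip\noindent\emph{Step 3. Realizing the iterate.}
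Let $\varphi,\psi$ realize $(F_1,B)$ by a holomorphic map $g$. We may change $\varphi$ by any isotopy rel.\ $B$, provided that we change $\psi$ by its lift. By Lemma \ref{lem: repelling}, the points of $\varphi(\Sigma_0)$ are repelling fixed points of $g$. By Step 2, we can arrange that $\varphi$ conjugates $F_1$ to $g$ near $\Sigma_0$. Then $\psi=\varphi$ near $\Sigma_0$.

Relative to $B$ and small disks around $\Sigma_0$, the map $\varphi^{-1}\psi$ is now isotopic to a product of powers of the Dehn twists around these disks \cite[Proposition 3.19]{FM}. The exponent at $p$ counts the turns around $p$ made by the tracks of nearby points. To remove it, consider the isotopy $\zeta\mapsto\zeta e^{\pm2\pi it\delta(\zeta)}$ on the component of $V_0$ containing $\varphi(p)$, extended by the identity. Near $\varphi(p)$, its $g$-lift is $\zeta\mapsto\zeta e^{\pm2\pi it(\delta(\zeta)-1)}$. So applying it to $\varphi$ preserves the equality $\psi=\varphi$ near $\Sigma_0$, changes the exponent at $p$ by one in either direction, and leaves the other exponents alone. We may therefore assume that $\varphi$ is joined to $\psi$ by an isotopy $(\varphi\phi_t)$ rel.\ $B$ that is stationary near $\Sigma_0$.

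Let $(\xi_t)$ be the composition of cut-offs of $(\phi_t)$ at the points of $\Sigma_1-\Sigma_0$, with small disjoint supports. Its $F_1$-lift $(\widetilde\xi_t)$ is stationary near $\Sigma_1$, because $F_1(\Sigma_1)\subset\Sigma_0$. The pair $\varphi\xi_1,\psi\widetilde\xi_1$ also realizes $(F_1,B)$. It is joined by the isotopy $(\varphi\xi_1\xi_t^{-1}\phi_t\widetilde\xi_t)$, which is stationary near $\Sigma_1$. By Lemma \ref{lem: isolated} and Main Theorem \ref{thm B}, $(F_1,A)$ is realized. Hence so is $(f^m,A)$.

\smallskip\noindent\emph{Step 4. Returning to $f$.}
After a conjugation, $S^2=\hC$ and the identity is the first homeomorphism of a realization of $(f^m,A)$. Its class in $\T_B$ is periodic under $\sigma_B$. The map $\sigma_B$ strictly decreases distances, so this class is fixed. Hence $f=g\phi^0_1$, where $g$ now denotes a realization of $(f,B)$ and $(\phi^0_t)$ is an isotopy rel.\ $B$ starting at the identity. Define $\phi^n$ and $\varphi_n$ as in \eqref{eq: lifts}.

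The map $\varphi_m$ is the pullback of the identity under $f^m$ that fixes $B$. So it is isotopic to the identity rel.\ $A$. By lifting, $\varphi_{k+m}$ is isotopic to $\varphi_k$ rel.\ $A$ for all $k$. In particular, $g^m=f^m$ on $A$, and the set $A_*:=A-E_{g^m}=A-E_{f^m}$ is compact.

\begin{claim}
For every $a\in A$, the diameter of the track of $a$ under $\phi^{km}$ tends to zero as $k\to\infty$.
\end{claim}

Choose small disks $\Delta_p$ around the points $p\in\Sigma_1$, round in the linearizing coordinate if $p\in\Sigma_0$. We first bound the degree of any component $R_k$ of $g^{-km}(\Delta_p)$ that meets $A$. Put $R_i:=g^{(k-i)m}(R_k)$; these sets meet $A_*$ for $1\leq i\leq k$. The step from $R_{i+1}$ to $R_i$ has degree one unless $R_i$ meets $B$, and the indices for which it does form an initial segment. The corresponding points of $B$ form a backward orbit of $p$. While this orbit stays at $p$, the steps have degree one and $R_i\subset\Delta_p$. Afterwards its points are distinct, so at most $|B|+1$ further steps can have degree greater than one.

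Fix a compact neighborhood of $A_*$ in the domain of $g^m$. On it $g^m$ is at most $d_0$-to-one for some $d_0$. Preimage components of sufficiently small sets are uniformly small if they meet $A_*$. So if the disks $\Delta_p$ are small enough, the remaining steps take place in this neighborhood, and the degree of $R_k$ is at most $d_0^{|B|+1}$.

Choose a neighborhood $W$ of $\Sigma$ such that the $\phi^0$-track of each point of $(A\cap W)-\Sigma$ stays in one of the disks $\Delta_p$. The track of $a$ under $\phi^{km}$ is constant, or it is a $g^{km}$-lift of the $\phi^0$-track of $g^{km}(a)\in A-B$. For those $k$ with $g^{km}(a)\notin W$, apply Proposition \ref{prop: expansion}\eqref{exp2}. For the others, the track lies in some $R_k$, and Proposition \ref{prop: shrinking} applies. This proves the claim.

The track in the claim joins $\varphi_{km}(a)=a$ to $\varphi_{km+1}(a)=\varphi_1(a)$. Hence $\varphi_1$ fixes $A$. For finite $Q\subset A$ and large $k$, the tracks of the points of $Q$ are loops in disjoint disks. So $\varphi_{km}$ and $\varphi_{km+1}$ are isotopic rel.\ $Q$, and therefore so are the identity and $\varphi_1$. By Theorem \ref{thm: BCL}, $\varphi_1\in\Homeo_0(S^2,A)$. Since $f\varphi_1^{-1}=g$, the pair $(f,A)$ is realized.
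\end{proof}

\subsection{Examples}

The first example shows that Levy cycles, and even witnesses that are pairs of points, do not suffice.

\begin{example}\label{ex: twist}
Let $g(z)=z^2$, $B=\{0,\infty\}$, and $A=B\cup\{a_j:j\geq0\}$, where $a_j=\exp(2\pi i/2^j)$. The only accumulation point of $A$ is $a_0=1$. Use the coordinate $w$ with $z=e^{2\pi iw}$ on the disk $D=\{|w|\leq1/3\}$, and put $H(w)=w/2$. For $j\geq2$, let $c_j$ be the circle with diameter $[0.45\cdot2^{-j},\,1.1\cdot2^{-j}]$. It surrounds exactly the marked points $a_j$ and $a_{j+1}$. Consecutive circles have geometric intersection number $2$ in $\hC-A$, and the other pairs are disjoint. Let $T_j$ be Dehn twists in thin annuli around the $c_j$, with $T_{j+1}=HT_jH^{-1}$. Put $f:=gT_3$.

The pair $(f,\{0,1,\infty\})$ is realized, and all other points of $A$ are strictly pre-periodic. By \cite[Section 3.2]{Pro}, $f$ is realized relative to every finite marked subset of $A$. Every finite subset of $A$ lies in such a set. Hence $(f,A)$ has no Levy cycle, and no pullback sequence has a pair of points as a witness.

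The disks $D_k:=(T_3^{-1}H)^k(D)=T_3^{-1}\cdots T_{k+2}^{-1}(H^k(D))$ form a pullback sequence. Put $b_0:=c_2$ and $b_k:=T_{k+2}(b_{k-1})$. The curve $b_{k-1}$ is disjoint from $c_{k+3}$, so \cite[Proposition 3.4]{FM} gives
$$
i(b_k,c_{k+3})=i(b_{k-1},c_{k+2})\,i(c_{k+2},c_{k+3})=2^{k+1}.
$$
Since $c_{k+3}\subset H^k(D)$, the curve $b_k$ cannot be homotoped off $H^k(D)$. Equivalently, $c_2$ cannot be homotoped off $D_k$. Thus $c_2$ is a witness, and $(f,A)$ is obstructed.
\end{example}

The last two examples show that both assumptions on $A$ in Main Theorem \ref{thm A} are needed.

\begin{example}\label{ex: critical}
Let $f(re^{it})=2re^{2it}$, $B=\{0,\infty\}$, and $A=B\cup\{2^j:j\in\Z\}$. The disk $D$ of a pullback sequence misses $B$, since the degrees are bounded. So the disks $D_k$ shrink to $0$, and there is no degenerate Levy sequence. But $(f,A)$ is obstructed. In a realization, the points $2^{-j}$ would give a non-constant backward orbit converging to a superattracting fixed point.
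\end{example}

\begin{example}\label{ex: essential}
Let $g(z)=2\pi ie^z$ and $B=\{0,2\pi i,\infty\}$. Choose increasing positive integers $s_j$ that eventually exceed every orbit of $x\mapsto2\pi e^x$, and put $a_j=2\pi s_j(1+i)$. Let $\theta(re^{it})=\tau(r)e^{i(t-\beta(r))}$ be a homeomorphism that is the identity for $r\leq7$, with $\beta=\pi/4$ for $r\geq8$ and $\tau(|g(a_j)|)=|a_{j+1}|$. Then $f:=\theta g$ maps $a_j$ to $a_{j+1}$. The pair $(f,B)$ is realized by $g$, and the marked set $A=B\cup\{a_j:j\geq0\}$ accumulates only at the essential singularity.

The disk $D$ of a pullback sequence omits $\infty$. So for large $k$ the disk $D_k$ contains no $a_j$, and $\diam_AD_k=0$. Thus there is no degenerate Levy sequence.

Suppose that $\varphi,\psi$ realize $(f,A)$, normalized to fix $B$. Join the identity to $\varphi$ by an isotopy $(\chi_t)$ rel.\ $B$. Join the identity to $\varphi\theta$ by first interpolating $\tau$ and $\beta$ linearly and then following $(\chi_t\theta)$. Let $(\widetilde\chi_t)$ be the $g$-lift of this isotopy. It ends at $\psi$, by the uniqueness of pullbacks. So $g\psi=\varphi f$, and the points $z_j:=\varphi(a_j)=\psi(a_j)$ form a $g$-orbit.

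Let $\omega_j$ be the change of the argument along the track of $a_j$ under $\chi$. It equals the corresponding change for $\widetilde\chi$. Indeed, together with an isotopy rel.\ $A$ from $\varphi$ to $\psi$, the two isotopies form a loop of homeomorphisms. The winding number of its tracks about $0$ is constant on $\C-\{0\}$ and vanishes at $2\pi i$.

For large $j$, the $\widetilde\chi$-track of $a_j$ lifts a path in $\{|z|>7\}$. So it stays in the right half-plane, and $|\omega_j|<\pi$. Along this track the imaginary part changes by $\omega_{j+1}-\pi/4$. Hence $|z_j|\geq2\pi s_j-4$ for large $j$. This contradicts $|z_{j+1}|\leq2\pi e^{|z_j|}$, so $(f,A)$ is obstructed.
\end{example}

\end{document}
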